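# Calkin rings of tilting modules and adèle recollements beyond the tame case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi showed that, for a set $\mathcal U$ of simple regular modules over a tame hereditary algebra $R$, the derived category of $\operatorname{End}_R(R_{\mathcal U}\oplus R_{\mathcal U}/R)$ is a recollement of the derived categories of an adèle ring and of $R$. We extend this theorem to all injective universal localizations of all finite-dimensional hereditary algebras, and to hereditary orders. Over an algebraically closed field, the adèle ring is replaced by an explicit ring of series attached to an Ext-quiver. For wild algebras this ring can be purely infinite simple. We also treat the remaining tilting classes over tame hereditary algebras, and answer negatively two questions of Chen and Xi on derived composition factors.

## 1. Introduction

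Modules are right modules, and maps are composed from right to left; [CX2] uses the mirror convention. We write $D(A)$ for the unbounded derived category of a ring $A$, and $\operatorname{per}A$ for the perfect complexes. The thick and localizing subcategories generated by $X$ are $\operatorname{thick}X$ and $\operatorname{Loc}X$. A *recollement $(C,B,A)$* is a recollement $D(C)\to D(B)\to D(A)$.

### Known results

Let $T$ be a good tilting $R$-module of projective dimension at most one, and put $B=\operatorname{End}_R(T)$. Chen and Xi [CX1] constructed a recollement $(C,B,R)$ in which $C$ is a universal localization of $B$ and $D(C)$ is the kernel of $-\otimes^{\mathbf L}_BT$. The problem is to determine $C$.

* If $T=S\oplus S/R$ comes from a ring epimorphism $R\to S$, then $C$ is Morita equivalent to the coproduct of $S$ and $\operatorname{End}_R(S/R)$ over $R$. For commutative rings this is a tensor product [CX1]. In general it can be written as a noncommutative tensor product [CX3].
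* The main theorem of [CX2] computes $C$ when $R$ is tame hereditary and $S=R_{\mathcal U}$ is the universal localization at a set of simple regular modules. Then $C$ is Morita equivalent to the adèle ring $\mathbb A_{\mathcal U}$. This is the restricted product, over the cliques contained in $\mathcal U$, of the division rings of fractions of the endomorphism rings of Prüfer modules.
* The recollement has been extended to higher projective dimension [CX4] and to big tilting complexes [PX], with an exact category in place of $C$. Pan and Xu [PX] also obtain algebraic Calkin quotients for a family of infinitely amplified tilting complexes.
* Lukas [Lu] constructed Prüfer modules for arbitrary semibricks.

To my knowledge, the adèle theorem has not been extended to wild algebras. The paper [CX2] ends with four problems:

1. Treat the other tilting modules over tame hereditary algebras.
2. Decide whether the composition factors in its Corollary 1.2 are the only ones.
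3. Treat hereditary orders.
4. Decide whether a ring with a finite stratification has only finitely many derived composition factors.

### New results

For a right noetherian ring $R$, let $\mathcal K=\operatorname{Mod}R/\operatorname{mod}R$ be the Serre quotient by the finitely generated modules. The *Calkin ring* of a module $M$ is $\operatorname{Calk}(M)=\operatorname{End}_{\mathcal K}(M)$.

**Theorem A.** *Let $R$ be right noetherian and right hereditary. Let $T$ be a module with $\operatorname{Ext}^1_R(T,T)=0$ and $R\in\operatorname{thick}T$, for example any good tilting module. Put $B=\operatorname{End}_R(T)$. Then there is a recollement $(\operatorname{Calk}(T),B,R)$ whose left term is the kernel of $-\otimes_B^{\mathbf L}T$.*

Now let $R$ be hereditary and module-finite over a commutative noetherian ring. Let $\mathcal U=\{U_i\}_{i\in Q_0}$ be a *semibrick* of finitely generated non-projective modules. This means that each $\Delta_i=\operatorname{End}(U_i)$ is a division ring and $\operatorname{Hom}(U_i,U_j)=0$ for $i\ne j$. Put
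$$a_{ij}=\dim_{\Delta_i}\operatorname{Ext}^1_R(U_i,U_j),\qquad \delta_i=\dim_{\Delta_i}\operatorname{Ext}^1_R(U_i,R).$$
These numbers are finite, and $\delta_i>0$. The *Ext-quiver* $Q$ has $a_{ij}$ arrows $i\to j$. It need not be finite or locally finite.

If $R$ is a finite-dimensional algebra, every injective homological epimorphism out of $R$ has the form $R\to R_{\mathcal U}$ for such a $\mathcal U$ [KS, Rin].

The ring that replaces the adèles is defined as follows. Paths are written from left to right, with source $s$ and target $t$. A *marked path* is a path $p$, possibly trivial, together with a label in $\{1,\dots,\delta_{t(p)}\}$. Let $\Omega$ be the set of marked paths, and let $k\Omega$ be the vector space with basis $\Omega$ over a field $k$. We call $p$ a *tail* of $\omega p$.

For $p,q\in\Omega$ with $s(p)=s(q)$, let $\theta_{q,p}$ be the operator on $k\Omega$ that sends each $\omega p$ to $\omega q$ and kills all other basis vectors. For a finite set $F\subseteq\Omega$ closed under tails, let $\partial F$ consist of those $q\notin F$ whose proper tails all lie in $F$. Only finitely many $q\in\partial F$ start at a given vertex. Hence every series
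$$\sum_{q\in\partial F}\ \sum_{s(p)=s(q)}c_{q,p}\,\theta_{q,p}\qquad(c_{q,p}\in k\text{ arbitrary})\tag{1}$$
defines an operator on $k\Omega$. Let $\mathbb A_k(Q,\delta)$ be the set of classes of these operators, for all $F$, in $\operatorname{End}_k(k\Omega)/(\text{finite rank})$. The proof of Theorem B shows that it is a subring.

For $\delta=1$, a single loop gives $k((x))$, and a disjoint union of loops gives the adèle ring of [CX2].

**Theorem B (main theorem).** *Let $R$ and $\mathcal U$ be as above. Put $E=R_{\mathcal U}/R$, $B=\operatorname{End}_R(R_{\mathcal U}\oplus E)$ and $\Lambda=\operatorname{Calk}(E)$. There is a recollement $(\Lambda,B,R)$, and the following hold.*

1. *There is a decomposition $E=\bigoplus_bE_b$ over the connected components $b$ of $Q$, and $\Lambda$ is the restricted product*
$$\Lambda\cong\varinjlim_{J\text{ finite}}\Big(\prod_{b\in J}\operatorname{Calk}(E_b)\times\prod_{b\notin J}\operatorname{End}_R(E_b)\Big).$$
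2. *If $R$ is a finite-dimensional algebra over an algebraically closed field $k$, then $\Lambda\cong\mathbb A_k(Q,\delta)$.*
3. *If $\mathcal U$ is finite, then $\Lambda$ is von Neumann regular. Its monoid of finitely generated projective modules is*
$$M_Q=\Big\langle x_j\ (j\in Q_0)\ \Big|\ x_j=\sum_ia_{ij}x_i\Big\rangle.$$
*Moreover, $D(\Lambda)$ has a stratification with exactly $c$ factors, all simple regular rings. Here $c$ is the number of strongly connected components of $Q$ that contain an oriented cycle.*
4. *Suppose $Q$ is strongly connected and some vertex has at least two incoming arrows. If $Q$ is infinite, suppose also that there are $j\in Q_0$ and $N\in\mathbb N$ with $\delta_i\le Na_{ij}$ for all $i$. Then $\Lambda$ is purely infinite simple, and it is not derived equivalent to any commutative ring.*

A nonzero ring is *purely infinite simple* if it is not a division ring and for every $f\neq0$ there are $g,h$ with $gfh=1$.

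As in [CX2], a ring is *derived simple* if it admits no nontrivial recollement by rings. A *stratification* iterates such recollements, possibly infinitely often, stopping at derived simple rings. Those rings are its *composition factors*.

Section 4 recovers the theorem of [CX2] from Theorem B and proves its analogue for hereditary orders (Problem 3). It also shows that case (4) occurs for every wild hereditary algebra over an algebraically closed field.

For Problems 1, 2 and 4, put $\mathcal L=\operatorname{End}_k(k^{(\mathbb N)})$ and $\mathcal C=\mathcal L/(\text{finite rank})$. A tilting module is *large* if it is not equivalent to a finite-dimensional one.

**Theorem C.** *Let $R$ be a connected tame hereditary algebra over any field $k$. Every large tilting module is equivalent to a tilting module $T$ for which there is a recollement $(C,\operatorname{End}_R(T),R)$ with $C=\mathbb A_{\mathcal V}$ or $C=R'\otimes_k\mathcal C$. Here $R'$ is a finite-dimensional tame hereditary universal localization of $R$, and $\mathcal V$ is a union of cliques of $R'$. The second case corresponds to the modules of Lukas type.*

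**Theorem D.** *Let $k$ be algebraically closed and let $R$ be the Kronecker algebra. Identify its simple regular modules with the points of $\mathbb P^1(k)$. For a finite nonempty set $Z$ of points, put $O_Z=\mathcal O(\mathbb P^1\setminus Z)$ and $B_Z=\operatorname{End}_R(R_Z\oplus R_Z/R)$. Rings $O_Z$ with different $|Z|$ are not derived equivalent, and:*

1. *For every nonempty $Z'\subseteq Z$, the category $D(B_Z)$ has a stratification whose factors are $O_{Z'}$, $|Z'|$ copies of $k[[x]]$, and $|Z\setminus Z'|$ copies of $k((x))$.*
2. *The ring $R\otimes_k\mathcal L$ has a stratification with the four factors $k,k,\mathcal C,\mathcal C$. Yet every $O_Z$ is a composition factor of some stratification of this ring.*

Thus Problems 2 and 4 have negative answers.

**Sources of ideas.** Working modulo perfect complexes to obtain Laurent series follows Efimov [Ef]. For finite quivers, rings of the kind in B(2) arise as Leavitt localizations of complete path algebras. Regularity and the monoid of projectives for those rings are due to Ara–Goodearl–Pardo [AGP] and Ara–Brustenga [AB]. The corresponding assertions in B(3) are modelled on their results. Our proof is independent and needs no ground field. Its splitting step is a dual form of an idea of Lewin [Le].

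## 2. Proof of Theorem A

We use two standard theorems.

**(K)** [Ke] An algebraic triangulated category with coproducts and a compact generator $G$ satisfying $\operatorname{Hom}(G,G[n])=0$ for $n\neq0$ is equivalent to $D(\operatorname{End}G)$.

**(N)** [Ne] Let $X\in\operatorname{per}B$. Then $\operatorname{Loc}X\cap\operatorname{per}B=\operatorname{thick}X$, and $D(B)$ is a recollement of $X^\perp\simeq D(B)/\operatorname{Loc}X$ and $\operatorname{Loc}X$. The quotient functor preserves compact generators. The induced functor $\operatorname{per}B/\operatorname{thick}X\to D(B)/\operatorname{Loc}X$ is fully faithful.

In this section $R$ is right noetherian and right hereditary, so finitely generated modules are perfect. Put $\mathcal D=D(R)/\operatorname{per}R$.

**Lemma 2.1.** *For modules $M,N$ and $n\in\mathbb Z$,*
$$\operatorname{Hom}_{\mathcal K}(M,N)=\varinjlim_F\operatorname{Hom}_R(M,N/F),\qquad \operatorname{Hom}_{\mathcal D}(M,N[n])=\varinjlim_F\operatorname{Ext}^n_R(M,N/F),$$
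*where $F$ runs over the finitely generated submodules of $N$. In particular, $\operatorname{End}_{\mathcal D}(M)\cong\operatorname{Calk}(M)$ as rings.*

*Proof.* The projection $\pi_F:N\to N/F$ is invertible in both quotients. We send a morphism $f$ with target $N/F$ to $\pi_F^{-1}f$.

A morphism in $\mathcal K$ is represented by some $f:M'\to N/F$ with $M/M'$ finitely generated. Choose a finitely generated $G\subseteq M$ with $M'+G=M$. Enlarge $F$ until $f(M'\cap G)=0$. Then $f$ extends to $M$ by zero on $G$. Furthermore, a map vanishes in $\mathcal K$ exactly when its image is finitely generated, that is, when it vanishes in the colimit. This proves the first formula.

For perfect $P$, the functor $\operatorname{Hom}_{D(R)}(P,-)$ commutes with directed unions of modules. So every map from $P$ to a module factors through a finitely generated submodule.

A morphism $X\to N$ in $\mathcal D$ has the form $u^{-1}g$, where $P\to N\xrightarrow{u}N'\to P[1]$ is a triangle with $P$ perfect. Choose $F$ through which $P\to N$ factors. Then $\pi_F=vu$ for some $v$, and $u^{-1}g=\pi_F^{-1}vg$. If $f:X\to N/F$ vanishes in $\mathcal D$, it factors through a perfect complex, hence through some finitely generated $F'/F$. It therefore vanishes in the colimit. Taking $X=M[-n]$ gives the second formula.

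Composition follows the same rule in both categories. Given $f:M\to N/F$ and $g:N\to L/G$, enlarge $G$ until $g(F)=0$, and compose $f$ with the induced map $N/F\to L/G$. ∎

**Lemma 2.2.** *Let $T,T'$ be modules without self-extensions, with $T'\in\operatorname{thick}T$. Suppose that the graded endomorphism ring of $T$ in $D(R)/\operatorname{thick}T'$ is a ring $C$ concentrated in degree zero. Then there is a recollement $(C,\operatorname{End}T,\operatorname{End}T')$.*

*Proof.* Put $B=\operatorname{End}T$. The functor $\mathbf R\operatorname{Hom}_R(T,-)$ restricts to an equivalence $\operatorname{thick}T\to\operatorname{per}B$. Let $X$ be the image of $T'$. By (K), $\operatorname{Loc}X\simeq D(\operatorname{End}T')$.

By (N), the image of $B$ is a compact generator of $D(B)/\operatorname{Loc}X$. Its graded endomorphism ring is that of $T$ in $\operatorname{thick}T/\operatorname{thick}T'$. This category is a full subcategory of $D(R)/\operatorname{thick}T'$, so that ring is $C$. By (K), $X^\perp\simeq D(C)$. ∎

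*Proof of Theorem A.* Since $R$ is hereditary, $\operatorname{Ext}^1(T,T/F)$ is a quotient of $\operatorname{Ext}^1(T,T)=0$. By Lemma 2.1, the graded endomorphism ring of $T$ in $\mathcal D$ is $\operatorname{Calk}(T)$, concentrated in degree zero. Apply Lemma 2.2 with $T'=R$.

The perfect complex $X=\mathbf R\operatorname{Hom}_R(T,R)$ has $B$-dual $\mathbf R\operatorname{Hom}_R(R,T)=T$. Hence $X^\perp$ is the kernel of $-\otimes^{\mathbf L}_BT$. ∎

## 3. Proof of Theorem B

### Injective objects

Let $\mathcal W$ consist of the modules with a finite filtration by members of $\mathcal U$. Let $\widehat{\mathcal W}$ consist of the directed unions of such modules. We use the following known facts.

* $\mathcal W$ is an exact abelian subcategory of $\operatorname{mod}R$ whose simple objects are the $U_i$ [Rin, 1.2].
* $\widehat{\mathcal W}$ is closed under kernels, cokernels, extensions and direct sums [KS, Lu]. It is the ind-completion of $\mathcal W$. Thus it is a locally finite Grothendieck category whose objects of finite length form $\mathcal W$.
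* We have $\operatorname{Hom}(U_i,R_{\mathcal U})=0=\operatorname{Ext}^1(U_i,R_{\mathcal U})$. If $\operatorname{Hom}(U_i,R)=0$ for all $i$, then $R\to R_{\mathcal U}$ is injective and $E=R_{\mathcal U}/R$ lies in $\widehat{\mathcal W}$ [KS, Lu]. In this case $T=R_{\mathcal U}\oplus E$ is a good tilting module [AS1].

The condition $\operatorname{Hom}(U_i,R)=0$ holds here. Indeed, the image of a nonzero map $U_i\to R$ would be a projective direct summand of the indecomposable non-projective module $U_i$.

Since $R_{\mathcal U}\cong E$ in $\mathcal K$, we have $\operatorname{Calk}(T)\cong M_2(\Lambda)$. Theorem A now gives the recollement $(\Lambda,B,R)$.

In the rest of this section, subobjects, socles, lengths and injectivity refer to $\widehat{\mathcal W}$. By Baer's criterion, $X$ is injective exactly when $\operatorname{Ext}^1_R(U_i,X)=0$ for all $i$. Hence *quotients of injective objects are injective*.

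Let $I_j$ be the injective envelope of $U_j$. An injective object $X$ is a direct sum of copies of the $I_j$, with multiplicities $\dim_{\Delta_j}\operatorname{Hom}(U_j,X)$. Apply $\operatorname{Hom}(U_i,-)$ to the sequences defining $E$ and $I_j/U_j$. Both objects are seen to be injective, and
$$E\cong\bigoplus_jI_j^{\delta_j},\qquad I_j/U_j\cong\bigoplus_iI_i^{a_{ij}}.\tag{2}$$
Induction gives
$$I_j/\operatorname{soc}^nI_j\cong\bigoplus_{t(p)=j,\ |p|=n}I_{s(p)}.\tag{3}$$
Thus $I_j$ has one composition factor $U_{s(p)}$ for each path $p$ ending at $j$.

Every finitely generated submodule of $N\in\widehat{\mathcal W}$ lies in a subobject of finite length. So for $M,N\in\widehat{\mathcal W}$, Lemma 2.1 becomes
$$\operatorname{Hom}_{\mathcal K}(M,N)=\varinjlim_{F\subseteq N\text{ of finite length}}\operatorname{Hom}(M,N/F).\tag{4}$$
This formula and its composition rule depend only on the category $\widehat{\mathcal W}$.

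### Proof of (1)

Put $E_b=\bigoplus_{j\in b}I_j^{\delta_j}$. By (3), all composition factors of $E_b$ belong to the component $b$. So there are no nonzero maps from $E_b$ to a quotient of $E_{b'}$ when $b\ne b'$.

The subobjects $F=\bigoplus_{b\in J}F_b$, with $J$ finite and $F_b\subseteq E_b$ of finite length, are cofinal in (4). For these,
$$\operatorname{Hom}(E,E/F)=\prod_{b\in J}\operatorname{Hom}(E_b,E_b/F_b)\times\prod_{b\notin J}\operatorname{End}(E_b).$$
Take the colimit over the $F_b$, and then over $J$. Composition is componentwise. ∎

### Proof of (2)

A $k$-linear locally finite Grothendieck category with finite-dimensional Hom spaces between its objects of finite length is a category of comodules over a coalgebra [Ta]. As $k$ is algebraically closed, the coalgebra can be chosen pointed. A pointed hereditary coalgebra is the path coalgebra of its Ext-quiver [Ch].

Hence $\widehat{\mathcal W}$ is equivalent to the category of locally nilpotent representations of $Q$. These are the representations in which each vector is killed by all but finitely many paths. We compute (4) in this category.

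Here $I_j$ has as basis the paths ending at $j$, each placed at its source. An arrow $\alpha$ sends $\alpha\omega$ to $\omega$ and kills all other paths. Morphisms $M\to I_i$ correspond bijectively to linear forms $\varphi$ on the vertex space $M_i$, through
$$m\longmapsto\sum_{t(\omega)=i}\varphi(m\omega)\,\omega.\tag{5}$$

By (2), $E$ is $k\Omega$. The subrepresentations $kF$, with $F$ finite and closed under tails, are cofinal among those of finite length. Every element of $\Omega\setminus F$ has exactly one tail in $\partial F$. Therefore
$$E/kF\cong\bigoplus_{q\in\partial F}I_{s(q)},$$
where $\omega q$ corresponds to $\omega$ in the summand indexed by $q$.

By (5), a morphism from $E$ to that summand is an arbitrary series $\sum_pc_{q,p}\theta_{q,p}$. Any family of such morphisms maps $E$ into the direct sum. This is because a basis vector has finitely many tails and only finitely many $q\in\partial F$ start at a given vertex. So $\operatorname{Hom}(E,E/kF)$ consists exactly of the operators (1), followed by the projection onto $E/kF$.

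Send $f:E\to E/kF$ to the class of any linear lift $k\Omega\to k\Omega$ modulo operators of finite rank. By the composition rule, this defines a ring homomorphism
$$\Lambda\to\operatorname{End}_k(k\Omega)/(\text{finite rank}).$$
It is injective, since a morphism of finite rank has an image of finite length and so vanishes in (4). Its image is $\mathbb A_k(Q,\delta)$. ∎

### Proof of (3)

We first record a standard observation.

**Lemma 3.1.** *Simple von Neumann regular rings and commutative principal ideal domains are derived simple.*

*Proof.* A nontrivial recollement $(A_1,A,A_2)$ gives a nonzero perfect complex $X=j_!A_2$. It satisfies $\operatorname{Hom}(X,X[n])=0$ for $n\ne0$ and does not generate $D(A)$.

Over a regular ring, $X$ is a sum of shifts of projective modules. The same holds over a principal ideal domain, because $X$ is the sum of its shifted cohomology modules and nonzero finitely generated torsion modules have self-extensions. Over the rings in the statement, every nonzero projective module is a generator. This is a contradiction. ∎

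Now let $\mathcal U$ be finite. Call an object *small* if it is a finite direct sum $X=\bigoplus I_j^{m_j}$, and put $[X]=\sum m_jx_j\in M_Q$. The object $E$ is small, and direct summands of small objects are small.

**Step 1.** *If $X$ is small and $F\subseteq X$ has finite length, then $X/F$ is small and $[X/F]=[X]$.*

By induction we may assume that $F\cong U_j$ is simple. Then $X=I_j\oplus X'$ with $F=\operatorname{soc}I_j$, and the claim follows from (2).

**Step 2.** *In $\mathcal K$, every morphism between small objects is a split epimorphism onto a small object followed by a split monomorphism.*

Represent the morphism by $f:X\to Y/F$. Its image $Z$ is injective, hence a small direct summand of $Y/F$. Let $N=\ker f$. The exact sequence
$$\operatorname{Hom}(U_i,Z)\to\operatorname{Ext}^1(U_i,N)\to\operatorname{Ext}^1(U_i,X)=0$$
shows that $\operatorname{Ext}^1(U_i,N)$ is finite-dimensional over $\Delta_i$.

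There are finitely many $i$, and $\operatorname{Ext}^1(U_i,-)$ commutes with directed unions. So there is a subobject $G\subseteq N$ of finite length such that every map $\operatorname{Ext}^1(U_i,G)\to\operatorname{Ext}^1(U_i,N)$ is onto. Since $R$ is hereditary, $\operatorname{Ext}^1(U_i,N/G)=0$ for all $i$. Thus $N/G$ is injective, and $X/G\to Z$ splits. As $X\cong X/G$ and $Y\cong Y/F$ in $\mathcal K$, the claim follows.

In particular, for each $f\in\Lambda$ there is $g$ with $fgf=f$. So $\Lambda$ is regular.

**Step 3.** *The monoid of finitely generated projective $\Lambda$-modules is $M_Q$.*

These modules correspond to the direct summands in $\mathcal K$ of the objects $E^n$. By Step 2, and since all $\delta_j>0$, these summands are precisely the small objects, up to isomorphism in $\mathcal K$. By (2), the assignment $x_j\mapsto I_j$ defines a surjective monoid homomorphism.

For injectivity, let $f:X\to Y/F$ represent an isomorphism in $\mathcal K$ between small objects. Its kernel and cokernel have finite length. Write $Y/F=Z\oplus Z'$, where $Z=\operatorname{im}f$ and $Z'$ has finite length. Step 1 gives $[X]=[Z]=[Y/F]=[Y]$.

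**Step 4.** *The ideal lattice of $\Lambda$ is finite, and all its maximal chains have length $c$.*

Ideals of a regular ring are generated by idempotents. They therefore correspond to the order ideals of its monoid of projectives, that is, to the submonoids closed under summands. An order ideal of $M_Q$ is determined by the set $H$ of those $j$ for which it contains $x_j$. This set satisfies
$$j\in H\iff i\in H\text{ for every arrow }i\to j.\tag{6}$$
Conversely, a set $H$ satisfying (6) defines a homomorphism $M_Q\to\{0,\infty\}$ sending $x_j$ to $0$ exactly when $j\in H$. The preimage of $0$ is an order ideal with associated set $H$.

Call a strongly connected component *cyclic* if it contains an oriented cycle. If $H$ satisfies (6), then $j\in H$ if and only if every cyclic component with a path to $j$ lies in $H$. The forward implication is clear. If $j\notin H$, then (6) lets us walk backwards from $j$ indefinitely outside $H$, and we eventually run through a cycle.

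Conversely, take a set of cyclic components closed under predecessors. The same rule defines a set $H$ that satisfies (6) and contains exactly those cyclic components. So the ideal lattice is the lattice of down-sets of a poset with $c$ elements. This proves the claim.

**Step 5.** If $c=0$, then $\Lambda=0$. Otherwise choose a minimal nonzero ideal $\Lambda e\Lambda$, with $e$ idempotent. The ring $e\Lambda e$ is simple and regular. Every $\Lambda$-module is flat, so $\Lambda\to\Lambda/\Lambda e\Lambda$ is a homological epimorphism. It gives a recollement $(\Lambda/\Lambda e\Lambda,\Lambda,e\Lambda e)$.

The quotient is regular, and the maximal chains in its ideal lattice have length $c-1$. Repeating the argument and using Lemma 3.1 gives the stratification. ∎

### Proof of (4)

Write $X\preceq Y$ if $X$ is isomorphic to a direct summand of $Y$ in $\mathcal K$. By (2) and strong connectedness, $I_i\preceq I_j$ for all $i,j$. At a vertex $j$ with two incoming arrows, (2) then gives $I_j^2\preceq I_j$. So every finite sum of objects $I_l$ is $\preceq I_i$, for every $i$.

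If $Q$ is finite, $E$ is such a finite sum. If $Q$ is infinite, the hypothesis makes $E$ a direct summand of $(I_j/U_j)^N$. In both cases
$$E^2\preceq I_i\preceq E\quad\text{for all }i.\tag{7}$$
Also $E\ne0$ in $\mathcal K$, since $I_i$ has infinite length by (3).

*We claim that every nonzero homomorphism $g:I_j\to I_i$ is a split epimorphism in $\mathcal K$.* We use induction on the least length $\ell$ of a subobject $G\subseteq I_j$ with $g(G)\ne0$.

If $g(U_j)\ne0$, then $g$ is a monomorphism, hence an isomorphism. Otherwise $g$ induces a map $\bar g$ on $I_j/U_j=\bigoplus_lI_l^{a_{lj}}$. The object $G/U_j$ lies in the sum of its projections to the indecomposable summands. These projections have length less than $\ell$, and $\bar g$ is nonzero on one of them. By induction, the restriction of $\bar g$ to the corresponding summand is a split epimorphism in $\mathcal K$. Hence so are $\bar g$ and $g$.

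A nonzero $f\in\Lambda$ is represented by a nonzero map $E\to E/F$ between injective objects. This map has a nonzero component $I_j\to I_i$. By the claim, the identity of $I_i$ factors through $f$ in $\mathcal K$. By (7), so does the identity of $E$. Also by (7), $\Lambda^2$ is a direct summand of $\Lambda$, so $\Lambda$ is not artinian. Thus $\Lambda$ is purely infinite simple.

Derived equivalences preserve centres [Ric]. A commutative ring derived equivalent to $\Lambda$ would therefore be the centre of a simple ring, hence a field. Then $\Lambda$ would be a matrix ring over that field, which is impossible. ∎

## 4. Tame algebras, orders and wild algebras

### The theorem of Chen and Xi

Let $R$ be connected tame hereditary over any field, and let $\mathcal U$ consist of simple regular modules. Each clique contained in $\mathcal U$ gives a component of $Q$ that is an oriented cycle. The remaining components are finite in number, finite and acyclic. They contribute objects of finite length, which vanish in $\mathcal K$.

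Let $j$ lie on a cycle of length $m$. Then $I_j$ is the Prüfer module of $U_j$. By (3), it is uniserial in $\widehat{\mathcal W}$ and has a surjective endomorphism $\pi$ with kernel $\operatorname{soc}^mI_j$. Every nonzero endomorphism of $I_j$ is onto with kernel of finite length, so it is invertible in $\mathcal K$. By (4), every element of $\operatorname{Calk}(I_j)$ has the form $\pi^{-n}d$ with $d\in\operatorname{End}(I_j)$. Hence $\operatorname{Calk}(I_j)$ is the division ring of fractions of $\operatorname{End}(I_j)$.

The $\delta_j$ are bounded. Indeed, almost all $U_j$ are homogeneous, and for these $\delta_j=\dim_{\Delta_j}U_j$ by Auslander–Reiten duality. After localizing at one clique, the simple regular modules outside it become simple modules over a hereditary order [CB]. Such modules have bounded dimension over their endomorphism rings.

Let $E'$ be the sum of one Prüfer module from each clique in $\mathcal U$. The $I_j$ on a common cycle are isomorphic in $\mathcal K$, so $E'\preceq E\preceq(E')^N$ for some $N$. Hence $\Lambda$ is Morita equivalent to $\operatorname{Calk}(E')$. By the proof of B(1), this ring is $\mathbb A_{\mathcal U}$. This recovers [CX2, Theorem 1.1].

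### Hereditary orders

**Corollary 4.1.** *Let $O$ be a Dedekind domain with fraction field $K\neq O$. Let $R$ be a hereditary $O$-order in a central simple $K$-algebra $A$, and let $\mathcal U$ be any set of simple $R$-modules. Let $P$ be the set of maximal ideals $\mathfrak p$ of $O$ such that $\mathcal U$ contains all simple $R/\mathfrak pR$-modules. Then there is a recollement $(\Lambda,\operatorname{End}_R(R_{\mathcal U}\oplus R_{\mathcal U}/R),R)$ with*
$$\Lambda=\Big\{(a_{\mathfrak p})\in\prod_{\mathfrak p\in P}\widehat A_{\mathfrak p}\ \Big|\ a_{\mathfrak p}\in\widehat R_{\mathfrak p}\text{ for almost all }\mathfrak p\Big\}.$$

*Proof.* By the structure theory of hereditary orders [Re, §§39–40], the Ext-quiver of all simple modules has one oriented cycle for each $\mathfrak p$, and almost all of these cycles are loops. So the components of $Q$ are the cycles for $\mathfrak p\in P$, together with finitely many finite acyclic ones. The latter contribute nothing to $\Lambda$.

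The $R$-modules $A$ and $A/R$ are injective, and $\operatorname{Hom}(U,A/R)\cong\operatorname{Ext}^1(U,R)$ for simple $U$. Hence, for $\mathfrak p\in P$, the summand $E_{\mathfrak p}$ is the $\mathfrak p$-primary part $\widehat A_{\mathfrak p}/\widehat R_{\mathfrak p}$ of $A/R$.

Let $\pi$ be a uniformizer of $\widehat O_{\mathfrak p}$. The kernels of the surjections $\pi^n$ on $E_{\mathfrak p}$ are isomorphic to $\widehat R_{\mathfrak p}/\pi^n\widehat R_{\mathfrak p}$, and they exhaust $E_{\mathfrak p}$. Therefore $\operatorname{End}(E_{\mathfrak p})=\widehat R_{\mathfrak p}$, and (4) gives
$$\operatorname{Calk}(E_{\mathfrak p})=\widehat R_{\mathfrak p}[\pi^{-1}]=\widehat A_{\mathfrak p}.$$
Now apply B(1). ∎

### Wild algebras

Let $k$ be algebraically closed. The adèle rings of [CX2] are then commutative. No theorem of that form can hold for a wild algebra.

**Corollary 4.2.** *Every wild hereditary $k$-algebra has a brick $U$ for which $\Lambda=\operatorname{Calk}(R_U/R)$ is regular and purely infinite simple. In particular, $\Lambda$ is not derived equivalent to a commutative ring.*

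*Proof.* There is a fully faithful exact $k$-linear functor from finite-dimensional $k\langle x,y\rangle$-modules to $\operatorname{mod}R$ [Rin]. Such a functor is injective on $\operatorname{Ext}^1$. So the image $U$ of a one-dimensional module is a brick with $\dim\operatorname{Ext}^1(U,U)\ge2$. Apply B(3) and B(4). ∎

**Example 4.3.** Let $R$ be the path algebra with two vertices and $n+1$ parallel arrows, where $n\ge1$. The indecomposable modules $U_z$ of dimension vector $(1,1)$ are parametrized by $z\in\mathbb P^n(k)$ and form a semibrick. The Euler form gives
$$a_{zz}=n,\qquad a_{zw}=n-1\quad(z\ne w),\qquad\delta_z=n^2+2n-1.$$
For $n=1$ we obtain adèle rings. For $n\ge2$, B(4) shows that $\Lambda$ is purely infinite simple for every nonempty set of points, finite or infinite. For a set of $m$ points, B(3) gives
$$K_0(\Lambda)\cong\mathbb Z^{m-1}\oplus\mathbb Z/(n-1).$$

For one point, $\Lambda$ is a matrix ring over $\mathbb A_k(Q,1)$, where $Q$ has $n$ loops. Let $x_i$ delete the $i$-th loop from the end of a path, and let $y_i$ append it. Then $\mathbb A_k(Q,1)$ is generated by $k\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ and the $y_i$, and the Leavitt relations $x_iy_j=\delta_{ij}$ and $\sum_iy_ix_i=1$ hold. For $n=1$ this ring is $k((x))$.

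## 5. Proof of Theorem C

**Lemma 5.1.** *Let $R$ be a finite-dimensional hereditary $k$-algebra and $M$ a tilting module of at most countable dimension. Put $T=M^{(\mathbb N)}$. Then $\operatorname{thick}T=\operatorname{thick}R^{(\mathbb N)}$, and*
$$D(\operatorname{End}T)\simeq D(R\otimes_k\mathcal L),\qquad D(\operatorname{Calk}T)\simeq D(R\otimes_k\mathcal C).$$

*Proof.* There is an exact sequence $0\to R\to M^{(J)}\to M_1\to0$ with $M_1\in\operatorname{Add}M$. The image of $R$ lies in a finite subsum $M^n$, and $M^n/R$ is a direct summand of $M_1$. Since $M^n/R$ is countably generated, it is a direct summand of $T$. The countable direct sum of copies of $0\to R\to M^n\to M^n/R\to0$ shows that $R^{(\mathbb N)}\in\operatorname{thick}T$.

Conversely, $T$ has a two-term resolution by countably generated projective modules. So the two thick subcategories coincide.

Put $B=\operatorname{End}T$ and $G=\mathbf R\operatorname{Hom}_R(T,R^{(\mathbb N)})$. Then $G$ is a compact generator of $D(B)$, with graded endomorphism ring $\operatorname{End}_R(R^{(\mathbb N)})$ in degree zero. By (N) and Lemma 2.1, its image in the quotient $D(\operatorname{Calk}T)$ is a compact generator with graded endomorphism ring $\operatorname{Calk}(R^{(\mathbb N)})$ in degree zero.

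Write $R^{(\mathbb N)}=V\otimes_kR$ with $V=k^{(\mathbb N)}$. For a finite-dimensional subspace $V_0\subseteq V$, we have
$$\operatorname{Hom}_R\big(V\otimes R,(V/V_0)\otimes R\big)=\operatorname{Hom}_k(V,V/V_0)\otimes R,$$
because $\dim R<\infty$. So the two endomorphism rings are $R\otimes\mathcal L$ and $R\otimes\mathcal C$. Now apply (K). ∎

We use the classification of Angeleri Hügel and Sánchez [AS2, Introduction and Theorem A]. It says that every large tilting module over a connected tame hereditary algebra $R$ is equivalent to a tilting module $T=Y\oplus M$ of the following form. The module $Y$ is finite-dimensional. The module $M$ is a tilting module over a finite-dimensional tame hereditary universal localization $R'$ of $R$, and one of the following holds:

* (i) $M=R'_{\mathcal V}\oplus R'_{\mathcal V}/R'$ for a nonempty union $\mathcal V$ of cliques of $R'$.
* (ii) $M$ is the countably generated Lukas tilting module of $R'$.

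In case (ii), replace $M$ by $M^{(\mathbb N)}$. This does not change the equivalence class of $T$.

*Proof of Theorem C.* In both cases $R'\in\operatorname{thick}M$; in case (ii) this follows from Lemma 5.1. So the perfect complex $X=Y\oplus R'$ lies in $\operatorname{thick}T$. Since $M$ is an $R'$-module, $T\in\operatorname{Loc}X$. Since $T$ is tilting, $R\in\operatorname{Loc}T$. By (N), we get $R\in\operatorname{thick}X\subseteq\operatorname{thick}T$. Thus Theorem A applies to $T$.

The module $Y$ vanishes in $\mathcal K$. The map $R\to R'$ is a ring epimorphism, and the finite-dimensional $R'$-submodules of $M$ are cofinal among its finite-dimensional $R$-submodules. Lemma 2.1 therefore gives
$$\operatorname{Calk}_R(T)\cong\operatorname{Calk}_{R'}(M).$$
In case (i), this ring is Morita equivalent to $\mathbb A_{\mathcal V}$ by Section 4. In case (ii), it is derived equivalent to $R'\otimes_k\mathcal C$ by Lemma 5.1. ∎

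The choice of representative matters, as Lemma 5.1 shows. For any other good representative $T$, the left term is still $D(\operatorname{Calk}T)$, by Theorem A.

## 6. Proof of Theorem D

By [CX2, §4.2], $R_Z\cong M_2(O_Z)$. The ring $O_Z$ is a principal ideal domain, so it is derived simple by Lemma 3.1. Its unit group is $k^\times\times\mathbb Z^{|Z|-1}$, and $k^\times$ is divisible. So the ring $O_Z$ determines $|Z|$. Since derived equivalences preserve centres, rings $O_Z$ with different $|Z|$ are not derived equivalent.

We also use the standard recollement of a triangular matrix ring by its two diagonal rings.

*Proof of (1).* Put $T_Z=R_Z\oplus R_Z/R$. By (2), $R_Z/R=E'\oplus E''$, where $E'\cong R_{Z'}/R$ and $E''$ is the part belonging to $Z\setminus Z'$. Hence
$$\operatorname{thick}T_{Z'}=\operatorname{thick}(R\oplus E')\subseteq\operatorname{thick}T_Z,\qquad D(R)/\operatorname{thick}T_{Z'}=\mathcal D/\operatorname{thick}E'.$$

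By Lemma 2.1, $\operatorname{Hom}_{\mathcal D}(E',E''[n])=0$ for all $n$. For $n=0$ this holds because $E'$ and $E''$ belong to different components of $Q$. For $n=1$ it holds because $\operatorname{Ext}^1(E',E'')=0$. So passing from $\mathcal D$ to $\mathcal D/\operatorname{thick}E'$ does not change the graded endomorphism ring of $E''$. That ring is $\operatorname{Calk}(E'')$, in degree zero.

In this quotient, $T_Z\cong(E'')^2$. Lemma 2.2 gives a recollement
$$\big(M_2(\operatorname{Calk}E''),\,B_Z,\,B_{Z'}\big).$$
Its first ring is Morita equivalent to $k((x))^{|Z\setminus Z'|}$. The ring $B_{Z'}$ is triangular, because $\operatorname{Hom}(E',R_{Z'})=0$. Its diagonal rings are $M_2(O_{Z'})$ and $\operatorname{End}(E')\cong M_2(k[[x]])^{|Z'|}$. Lemma 3.1 completes the proof. ∎

*Proof of (2).* The ring
$$A=R\otimes_k\mathcal L\cong\begin{pmatrix}\mathcal L&\mathcal L^2\\0&\mathcal L\end{pmatrix}$$
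has a recollement $(\mathcal L,A,\mathcal L)$. Theorem A, applied to the $k$-module $k^{(\mathbb N)}$, gives a recollement $(\mathcal C,\mathcal L,k)$. The ring $\mathcal C$ is simple and regular, hence derived simple. This gives a stratification with factors $k,k,\mathcal C,\mathcal C$.

Now fix $Z$. The tilting module $T_Z$ has countable dimension. By Lemma 5.1, $A$ is derived equivalent to $\operatorname{End}_R(T_Z^{(\mathbb N)})$. This ring is triangular, since there are no nonzero maps from $(R_Z/R)^{(\mathbb N)}$ to $R_Z^{(\mathbb N)}$. One of its diagonal rings is
$$\Gamma=\operatorname{End}_R\big(R_Z^{(\mathbb N)}\big)=\operatorname{End}_{R_Z}\big(R_Z^{(\mathbb N)}\big).$$

Apply Theorem A to the module $R_Z^{(\mathbb N)}$ over the noetherian hereditary ring $R_Z$. It gives a recollement of $D(\Gamma)$ with right term $D(R_Z)\simeq D(O_Z)$. Every stratification of $D(A)$ that continues these two recollements has the derived simple ring $O_Z$ as a composition factor.

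Letting $|Z|=1,2,3,\dots$ gives infinitely many composition factors of $A$, no two of them derived equivalent. ∎
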